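\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
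\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Krull dimension of symplectic reflection algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic reflection algebra at $t=1$ deforms the smash product of a Weyl algebra with a finite group. We prove that its Krull dimension is half the dimension of the underlying symplectic space, for every group and every parameter.
\end{abstract}
\maketitle

\section{Introduction}

Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, and let $\Gamma\subset Sp(V)$ be a finite group. Etingof and Ginzburg \cite{EG} defined a family $H_{t,c}$ of PBW deformations of $S(V)\rtimes\Gamma$, the symplectic reflection algebras. (The case $n=1$ is due to Crawley-Boevey and Holland \cite{CBH}.) For $t=0$ these algebras are finite over their centers, and have Krull dimension $2n$. For $t\neq0$ the center is trivial \cite{BG}, and they resemble Weyl algebras and primitive factors of enveloping algebras.

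The $n$-th Weyl algebra has Krull dimension $n$, by Rentschler and Gabriel \cite{RG}. The enveloping algebra of a semisimple Lie algebra was treated much later, by Levasseur \cite{Le}; see also \cite{AG}. For symplectic reflection algebras with $t\ne0$, only special cases seem to be known. Futorny and Schwarz \cite{FS} obtained the value $n$ for rational Cherednik algebras with generic parameter. The upper bound $n$ follows from Losev's Bernstein inequality \cite{L3} whenever the algebra is simple. In the present paper we treat all groups and all parameters.

Let $\mathcal S$ be the set of $s\in\Gamma$ with $\operatorname{rk}(1-s)=2$. For $s\in\mathcal S$, let $\omega_s$ be the pullback of $\omega$ under the projection $V\to\im(1-s)$ along $V^s$. Fix a conjugation invariant function $c:\mathcal S\to\C$.

\begin{definition}
The algebra $H=H_c$ is the quotient of $T(V)\rtimes\Gamma$ by the relations
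\begin{equation}\label{rel}
[u,v]=\omega(u,v)+\sum_{s\in\mathcal S}c(s)\,\omega_s(u,v)\,s\qquad(u,v\in V).
\end{equation}
Its spherical subalgebra is $A_c=\ee H_c\ee$, where $\ee=|\Gamma|^{-1}\sum_{g\in\Gamma}g$.
\end{definition}

Krull dimension is taken in the sense of \cite{RG}. Thus $\Kdim0=-1$, and $\Kdim M\le d$ if every descending chain in $M$ has only finitely many factors whose Krull dimension is not at most $d-1$.

\begin{theorem}\label{main}
For every $\Gamma$ and every $c$, we have $\Kdim H_c=\Kdim A_c=n$.
\end{theorem}

We use left modules. The opposite of $H_c$ is again a symplectic reflection algebra, so the theorem holds on the right as well.

\begin{remark}\hfill
\begin{enumerate}
\item Our argument has a parallel in the work of Gan, Guay and Khare \cite{GGK} on quantized symplectic oscillator algebras. They obtain finite length without central characters, from the scarcity of zeros of a scalar $\alpha_{r,m}$. For integral highest weights, this scalar is the quantum trace of the deformed commutator $qYX-XY$ on a sum of simple $U_q(\mathfrak{sl}_2)$-modules. So the trace of a commutator restricts the small modules, and this bounds the lengths of the large ones. A similar principle appears twice below: over $\C$, and then over a valued division ring, where the trace of a commutator is only approximately zero.

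\item Traces of \eqref{rel} have been used since \cite{CBH,EG}, and approximate traces underlie Gabber's theorem \cite{Ga}. The idea of bounding lengths by a smallest ideal is Losev's \cite{L3}. He used it for holonomic modules over rational Cherednik algebras, quantum Hamiltonian reductions and quantized symplectic resolutions.

\item If $V$ has a $\Gamma$-stable Lagrangian subspace, then $H$ is free over a polynomial ring in $n$ variables, and $\Kdim H\ge n$ is immediate. For general $\Gamma$ no such subring is available, and the lower bound needs a separate argument.\hfill$\Diamond$
\end{enumerate}
\end{remark}

Theorem \ref{main} is deduced from the following results:
\begin{itemize}
\item Matrix representations of $H$ over certain valued division rings factor through one fixed finite dimensional quotient. (Theorem \ref{valued})
\item The Krull dimension of a finitely generated $H$-module is at most half the rank of $\omega$ on its characteristic variety. (Theorem \ref{upper})
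\item For $0\le k\le n$, the algebra $A_c$ has a cyclic module of Gelfand--Kirillov dimension $n+k$ and Krull dimension at least $k$. (Theorem \ref{lower})
\end{itemize}

\smallskip
\noindent{\bf Organization of the paper.}
We collect facts on characteristic varieties in \S\ref{schar}. The two trace arguments occupy \S\ref{sfd} and \S\ref{sval}, and they are combined in \S\ref{supper} to give the upper bound. In \S\ref{sover} we place $A_c$ and $A_0$ inside one filtered algebra. This lets us move modules from the Weyl algebra to $A_c$ in \S\ref{slower}, where Theorem \ref{main} is proved.

\section{Characteristic varieties}\label{schar}

Filter $H$ by $\deg V=1$ and $\deg\Gamma=0$. The PBW theorem \cite{EG} says that $\gr H=S(V)\rtimes\Gamma$. We identify $\Spec S(V)$ with $V$ by means of $\omega$. If $M$ is a finitely generated $H$-module with a good filtration, let $\Ch M\subset V$ be the support of $\gr M$. It does not depend on the filtration, and its dimension is $\GK M$. For a submodule $M'$ we have $\Ch M=\Ch M'\cup\Ch(M/M')$.

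For an irreducible closed subvariety $Y\subset V$, let $2\delta(Y)$ be the rank of $\omega$ on a general tangent space of $Y$. Let $\delta(M)$ be the maximum of $\delta(Y)$ over the components $Y$ of $\Ch M$, and put $\delta(0)=-1$.

\begin{lemma}\label{rank}
Let $Y\subset V$ be irreducible and closed.
\begin{enumerate}
\item If $Y'\subset Y$ is irreducible and closed, then $\delta(Y')\le\delta(Y)$.
\item If $Y$ lies in a symplectic subspace $V_0$, then $\dim Y\le\delta(Y)+\frac12\dim V_0$. Equality holds exactly when $Y$ is coisotropic in $V_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of $\omega^{\delta(Y)+1}$ to a resolution of $Y$ is zero. Some irreducible subvariety of the resolution maps onto $Y'$, and this map is generically smooth. Hence $\omega^{\delta(Y)+1}$ vanishes at general points of $Y'$, which is (1). For (2), note that the radical of $\omega$ on a subspace $T\subset V_0$ is $T\cap T^\perp$, and that $\dim T^\perp=\dim V_0-\dim T$.
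\end{proof}

\begin{lemma}\label{bracket}
Let $z,z'\in S(V)^\Gamma$ be homogeneous of degrees $i,j$. They have lifts $\tilde z\in F_iH$ and $\tilde z'\in F_jH$ such that $[\tilde z,\tilde z']$ lies in $F_{i+j-2}H$ and has symbol $\{z,z'\}$ in that degree.
\end{lemma}

\begin{proof}
The algebra $H$ is $\mathbb Z/2$-graded, with $V$ odd. Take the symmetrized lifts. As $z$ is central in $\gr H$, parity gives $[\tilde z,F_kH]\subset F_{i+k-2}H$, and likewise for $\tilde z'$. By the Jacobi identity, the symbol of $[\tilde z,\tilde z']$ is central in $\gr H$, so it lies in $S(V)^\Gamma$. Its component along $1\in\Gamma$ involves only the first term of \eqref{rel}, and therefore equals $\{z,z'\}$.
\end{proof}

\section{Finite dimensional modules}\label{sfd}

The following statement is known for rational Cherednik algebras, where it comes from category $\mathcal O$; see \cite[\S2.4]{L3}. We need it for arbitrary groups, so we give a proof.

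\begin{proposition}\label{ideal}
The algebra $H$ has a smallest two-sided ideal $I$ of finite codimension, and $I^2=I$.
\end{proposition}

For finite dimensional $\Gamma$-modules $M$ and $M'$, put
$$\langle M,M'\rangle=\sum_i(-1)^i\dim\Hom_\Gamma(\Lambda^iV\otimes M,M').$$

\begin{lemma}\label{positive}
If $N$ is a nonzero finite dimensional $H$-module, then $\langle N,N\rangle>0$.
\end{lemma}

\begin{proof}
Let $\chi$ be the $\Gamma$-character of $N$. Then
$$\langle N,N\rangle=|\Gamma|^{-1}\sum_g\det(1-g)\,|\chi(g)|^2.$$
The eigenvalues of $g$ on $V$ come in conjugate pairs, so $\det(1-g)\ge0$. If the lemma fails, then $\chi(g)=0$ whenever $V^g=0$. We show by induction on $\dim V^g$ that $\chi=0$, which is absurd.

Suppose $V^g\ne0$, and pick $u,v\in V^g$ with $\omega(u,v)=1$. Since $[u,v]g=[u,vg]$ has trace zero, \eqref{rel} gives
$$\chi(g)=-\sum_sc(s)\,\omega_s(u,v)\,\chi(sg).$$
If $\omega_s(u,v)\neq0$, then $V^g$ projects onto $\im(1-s)$, so $V^g+V^s=V$. Taking orthogonals, $\im(1-g)\cap\im(1-s)=0$. Now $sgw=w$ implies $gw-w=s^{-1}w-w$, so both sides vanish. Thus $V^{sg}=V^g\cap V^s$ is smaller than $V^g$, and $\chi(sg)=0$ by induction.
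\end{proof}

\begin{proof}[Proof of Proposition \ref{ideal}]
By \cite{ES}, $H$ has finitely many finite dimensional simple modules $L_1,\dots,L_m$. Let $J$ be the intersection of their annihilators (so $J=H$ if $m=0$). Each $J^k$ has finite codimension, and each ideal of finite codimension contains some $J^k$. It suffices to show that $\dim H/J^k$ is bounded. Assume that it is not.

\smallskip\noindent{\bf Step 1: Reduce modulo $p$.}
Choose a finitely generated ring $R\subset\C$, containing $1/(2|\Gamma|)$ and the $|\Gamma|$-th roots of unity, over which $V,\omega,\Gamma,c$ and the $L_i$ are defined. Enlarging $R$, we may assume that $\omega$ is unimodular and that $H_R\to\prod_i\End_R(L_{i,R})$ is onto. Let $J_R$ be the kernel. Take a homomorphism $R\to\FF=\overline{\FF}_p$ with $p$ large. The $R$-modules $H_R/J_R^k$ are finitely generated, so $\dim H_\FF/J_\FF^k\ge\dim H/J^k$. Hence
$$\bar H=\varprojlim H_\FF/J_\FF^k$$
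is infinite dimensional. The kernel of $\bar H\to H_\FF/J_\FF$ lies in the Jacobson radical, so the simple $\bar H$-modules are the $L_{i,\FF}$.

\smallskip\noindent{\bf Step 2: Find a moving family of modules.}
In characteristic $p$, the algebra $H_\FF$ is a finite module over its center $Z$, which is a finitely generated algebra (Etingof's appendix to \cite{BFG}, and \cite{BC}). So $\bar H$ is a finite module over the completion $\hat Z$ of $Z$ at $Z\cap J_\FF$. Being infinite dimensional, it has a prime $\mathfrak q$ with $\dim\hat Z/\mathfrak q=1$ in its support. The normalization of $\hat Z/\mathfrak q$ gives a map $\zeta:\hat Z\to\FF[[x]]$. We have $\zeta(Z)\not\subset\FF$, since $\mathfrak q$ is not maximal.

Let $M$ be $\bar H\otimes_{\hat Z}\FF[[x]]$ modulo $x$-torsion. It is a nonzero free $\FF[[x]]$-module of finite rank. Put $M_0=M/xM$ and $\kappa=\FF((x))$. The $H_\kappa$-modules $M_\kappa$ and $M_0\otimes\kappa$ have different central characters. So all $\Ext$ groups between them vanish.

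\smallskip\noindent{\bf Step 3: Compute an Euler characteristic.}
Give $M_\kappa$ the trivial filtration. The Koszul resolution of $\gr M_\kappa$ lifts to a resolution of $M_\kappa$ by the projective modules $H_\kappa\otimes_{\kappa\Gamma}(\Lambda^iV_\kappa\otimes M_\kappa)$. By Step 2, $\langle M_\kappa,M_0\otimes\kappa\rangle=0$. As $p\nmid|\Gamma|$, these two modules are isomorphic over $\Gamma$, so $\langle M_0,M_0\rangle=0$. Let $m_i$ be the multiplicity of $L_{i,\FF}$ in $M_0$, and put $N=\bigoplus L_i^{m_i}$. The Brauer character of $M_0$ is the character of $N$. Hence $\langle N,N\rangle=0$, contrary to Lemma \ref{positive}.
\end{proof}

\section{Matrices over valued division rings}\label{sval}

In this section $K$ is a division algebra over $\C$ with a valuation $K^\times\to\Q$ that is trivial on $\C$. Its valuation ring is $\OO$. We assume that $K$ contains central elements $t^a$ of valuation $a$, for $a\in\Q$, with $t^at^b=t^{a+b}$, and that
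\begin{equation}\label{comm}
\OO/t^2\OO\ \text{ is commutative.}
\end{equation}
In particular, $\tr[P,P']\in t^2\OO$ for $P,P'\in M_\ell(\OO)$. A \emph{lattice} is a finitely generated right $\OO$-submodule of $K^\ell$ that spans $K^\ell$. Lattices are free, because finitely generated one-sided ideals of $\OO$ are principal.

\begin{theorem}\label{valued}
Let $\varphi:H\to M_\ell(K)$ be a $\C$-algebra homomorphism with $\varphi(\Gamma)\subset M_\ell(\OO)$. Suppose that, for some $m\ge2$,
$$t^{m-1}\varphi(v_1\cdots v_m)\in M_\ell(\OO)\qquad\text{for all }v_1,\dots,v_m\in V.$$
Then $\varphi(I)=0$.
\end{theorem}

Call a rational number $\alpha\in(0,1)$ \emph{admissible} if some lattice is stable under $\varphi(\Gamma)$ and $t^\alpha\varphi(V)$. In a basis of such a lattice,
\begin{equation}\label{adm}
t^{\alpha k}\varphi(F_kH)\subset M_\ell(\OO)\qquad(k\ge0).
\end{equation}
Write $V^k\subset H$ for the span of the products of $k$ elements of $V$. We will use the following observation:
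\begin{itemize}
\item[$(*)$] If a $\Gamma$-stable lattice $\Lambda$ is stable under $t^{\beta k}\varphi(V^k)$ for one $k\ge1$, where $\beta\in(0,1)\cap\Q$, then $\beta$ is admissible.
\end{itemize}
Indeed, $\sum_{i<k}t^{\beta i}\varphi(V^i)\Lambda$ is a lattice of the required kind. In particular, $1-1/m$ is admissible.

\begin{lemma}\label{small}
There are arbitrarily small admissible numbers.
\end{lemma}

\begin{proof}
The space $S(V)^\Gamma/\{S(V)^\Gamma,S(V)^\Gamma\}$ is finite dimensional \cite[Appendix]{BEG}. Choose $k_0\ge2$ such that every homogeneous invariant of degree at least $k_0$ is a sum of Poisson brackets of invariants. Put $k_1=k_0\ell$.

Let $\alpha$ be admissible, and put $\gamma=\min(\alpha,2-2\alpha)$. Work in a basis where \eqref{adm} holds, and write $\varphi_k(a)=t^{\alpha k}\varphi(a)$ for $a\in F_kH$. Since $\gamma\le\alpha$, the map $\varphi_k$ vanishes on $F_{k-1}H$ modulo $t^\gamma$. We obtain a homomorphism
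$$\psi:S(V)\rtimes\Gamma\longrightarrow M_\ell(\OO/t^\gamma\OO),$$
and $\OO/t^\gamma\OO$ is a commutative $\C$-algebra.

With the notation of Lemma \ref{bracket},
$$t^{2\alpha}\varphi_{i+j-2}([\tilde z,\tilde z'])=[\varphi_i(\tilde z),\varphi_j(\tilde z')].$$
The right side has trace in $t^2\OO$. As $\gamma\le2-2\alpha$, it follows that $\tr\psi(\{z,z'\})=0$. The function $\tr\psi$ is invariant under conjugation by $\Gamma$. By averaging, it vanishes on $S^k(V)$ for all $k\ge k_0$.

Let $v\in V$. All positive powers of $\psi(v^{k_0})$ have trace zero. Newton's identities and the Cayley--Hamilton theorem give $\psi(v^{k_1})=0$. Such powers span $S^{k_1}(V)$, so
$$t^{\alpha k_1-\gamma}\varphi(V^{k_1})\subset M_\ell(\OO).$$
By $(*)$, the number $\alpha-\min(\alpha,2-2\alpha)/k_1$ is admissible. Iterating this operation gives a sequence that tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{valued}]
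Let $T\subset H$ be the ideal generated by the values of the standard polynomial $S_{2\ell}$. Then $H/T$ is an affine Noetherian PI algebra. Its simple modules are finite dimensional, and its Jacobson radical is nilpotent \cite[Chapter 13]{MR}. The image of $I$ lies in this radical and is idempotent. Hence $I\subset T$.

Let $g_1,\dots,g_r$ generate $I$ as a left ideal. Each $g_i$ is a sum of terms $a\,S_{2\ell}(b_1,\dots,b_{2\ell})\,a'$. Since $I=I^2$, we can also write $g_i=\sum h_{ijk}g_jg_k$. Choose an integer $D$ that bounds the degrees of the $h_{ijk}$, and bounds $\deg a+\deg a'+\sum\deg b_j$ for all the terms above.

By Lemma \ref{small}, there is an admissible $\alpha$ with $\alpha D<1$. Take a basis in which \eqref{adm} holds. Suppose that $\varphi(I)\neq0$, and let $\mu$ be the least valuation of an entry of a matrix $\varphi(g_i)$. By \eqref{comm} and the Amitsur--Levitzki theorem, the first expression for $g_i$ gives $\mu\ge2-\alpha D>1$. The second gives $\mu\ge2\mu-\alpha D$, that is, $\mu\le\alpha D<1$. This is a contradiction.
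\end{proof}

\section{Krull dimension I: Upper bound}\label{supper}

\begin{theorem}\label{upper}
If $M$ is a finitely generated $H$-module, then $\Kdim M\le\delta(M)$.
\end{theorem}

Multiplicities on $\Ch M$ do not detect subquotients supported on smaller strata. The next proposition controls those subquotients. For a subgroup $\Delta\subset\Gamma$, let $V_\Delta$ be the orthogonal complement of $V^\Delta$. The ideal of $V^\Delta$ in $S(V)$ is $\mathfrak a_\Delta=V_\Delta S(V)$.

\begin{proposition}\label{local}
There is an integer $r$, depending only on $H$, with the following property. Let $N$ be an $H$-module with a good filtration, let $Y$ be a component of $\Ch N$, and let $\Delta$ be the pointwise stabilizer of $Y$. Then:
\begin{enumerate}
\item $Y$ is coisotropic in $V^\Delta$.
\item $\mathfrak a_\Delta^r$ annihilates the stalk of $\gr N$ at the generic point of $Y$.
\end{enumerate}
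\end{proposition}

We use Losev's description of completions. Let $H_t$ be the Rees algebra of $H$, with Rees variable $t$; the right side of \eqref{rel} is then multiplied by $t^2$. Let $b\in V$ have stabilizer $\Delta$. Let $H'$ be the symplectic reflection algebra of $(V_\Delta,\Delta,c)$, and let $\WW(V^\Delta)$ be the Weyl algebra of $V^\Delta$. Denote by $\hat H$ the completion of $H_t$ at $t=0$ and the orbit $\Gamma b$. It is flat over $H_t$ \cite[\S2.5]{L3}. By \cite[Theorem 1.2.1 and \S2.5]{L1}, there are an idempotent $\varepsilon\in\hat H$ and an isomorphism of topological $\C[[t]]$-algebras
\begin{equation}\label{slice}
\varepsilon\hat H\varepsilon\cong\big(\WW(V^\Delta)_t\otimes_{\C[t]}H'_t\big)^{\wedge_b}.
\end{equation}
Modulo $t$, the idempotent $\varepsilon$ singles out the point $b$ of the orbit, and \eqref{slice} is the natural identification of both sides with $S(V)^{\wedge_b}\rtimes\Delta$.

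\begin{proof}[Proof of Proposition \ref{local}]
Choose a subspace $E\subset V^\Delta$ of linear functions, with $\dim E=\dim Y$, such that $Y\to E^*$ is dominant. A general point $b\in Y$ has stabilizer $\Delta$ and lies on no other component of $\Ch N$. Moreover, $Y\to E^*$ is \'etale at $b$, and $\gr N$ is flat over $S(E)$ at $b$. Write $\C[[E]]$ for the completion of $S(E)$ at the image of $b$. Then $(\gr N)^{\wedge_b}$ is finite and flat over $\C[[E]]$, hence free of some rank $\ell$.

Let $N_t$ be the Rees module, and put $P=\varepsilon(\hat H\otimes_{H_t}N_t)$. This is a complete module over the algebra \eqref{slice}. It has no $t$-torsion, and $P/tP=(\gr N)^{\wedge_b}$. Let $\BB$ be the closed subalgebra of $\WW(V^\Delta)_t^{\wedge_b}$ generated by $t$ and $E$. Then $\BB/t\BB=\C[[E]]$, and $\BB/t^2\BB$ is commutative. Lifting a basis of $P/tP$, we see that $P$ is free of rank $\ell$ over $\BB$.

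In particular, $P$ is finitely generated over the completed Weyl algebra. Gabber's theorem \cite{Ga}, applied as in \cite[\S3.1]{L3}, shows that its support is coisotropic. This proves (1).

For (2), we may assume that $\Delta\ne1$. Each ring $\BB^{\rm op}[t^{1/k}]$ is a Noetherian domain with a $t$-adic valuation. Let $K$ be the union of their division rings of fractions. An element of its valuation ring has the form $as^{-1}$, where $a$ and $s$ lie in some $\BB^{\rm op}[t^{1/k}]$ and $s$ has valuation zero. So \eqref{comm} holds.

The actions of $H'_t$ and $\BB$ on $P$ commute. This gives $H'_t\to M_\ell(\BB^{\rm op})$, and hence $\varphi:H'\to M_\ell(K)$. The element of $H'_t$ attached to $v\in V_\Delta$ acts as $t\varphi(v)$. Since $Y\subset V^\Delta$, there is $m\ge2$ such that $\mathfrak a_\Delta^m$ kills $P/tP$. This is the hypothesis of Theorem \ref{valued} for $H'$. Thus $\varphi(I')=0$, where $I'\subset H'$ is the ideal of Proposition \ref{ideal}.

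It follows that the Rees ideal of $I'$ kills $P$, and so $\gr I'$ kills $(\gr N)^{\wedge_b}$. The graded ideal $\gr I'$ has finite codimension. It therefore contains $S^r(V_\Delta)$ for an $r$ that depends only on $H'$. There are finitely many subgroups $\Delta$, so one $r$ serves for all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We use induction on $d=\delta(M)$, the case $M=0$ being trivial. By Lemma \ref{rank}(1), all subquotients of $M$ have $\delta\le d$. Suppose that there is a chain $M_0\supset M_1\supset\cdots$ in $M$ with $\delta(M_i/M_{i+1})=d$ for infinitely many $i$. It suffices to derive a contradiction.

Let $\mathcal Y$ be the set of all $Y$ with $\delta(Y)=d$ that occur as a component of $\Ch N$ for a subquotient $N$ of $M$. Take $Y\in\mathcal Y$, with pointwise stabilizer $\Delta$. By Proposition \ref{local}(1) and Lemma \ref{rank}(2), we have $\dim Y=d+\frac12\dim V^\Delta$. By Lemma \ref{rank}, no irreducible subvariety of $\Ch M\cap V^\Delta$ has larger dimension. Hence
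\begin{equation}\label{component}
Y\ \text{ is a component of }\ \Ch M\cap V^\Delta .
\end{equation}
In particular, $\mathcal Y$ is finite.

Let $\mathcal Y'$ consist of the members of $\mathcal Y$ that lie in $\Ch(M_i/M_{i+1})$ for infinitely many $i$. It is not empty. Dropping initial terms of the chain, we may assume that no other member of $\mathcal Y$ lies in any $\Ch(M_i/M_{i+1})$. Choose $Y$ maximal in $\mathcal Y'$, and let $\Delta$ be its pointwise stabilizer. A component of $\Ch(M_i/M_{i+1})$ that contains $Y$ has $\delta=d$ by Lemma \ref{rank}(1). So it belongs to $\mathcal Y'$, and equals $Y$. Thus $Y$ is a component of $\Ch(M_0/M_j)$ for all large $j$.

Fix a good filtration on $M_0$, and give its subquotients the induced filtrations. Let $\lambda_j$ be the length of $\gr(M_0/M_j)$ at the generic point of $Y$. Infinitely many factors $\gr(M_i/M_{i+1})$ are nonzero there, so $\lambda_j\to\infty$. On the other hand, Proposition \ref{local}(2) shows that $\lambda_j$ is at most the length of
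$$\gr M_0\big/\mathfrak a_\Delta^r\gr M_0$$
at that point. This length is finite by \eqref{component}, and does not depend on $j$. We have reached the desired contradiction.
\end{proof}

Since $2\delta(Y)\le\dim Y$, we obtain:

\begin{corollary}\label{half}
Every nonzero finitely generated $H$-module $M$ satisfies $\Kdim M\le\frac12\GK M$. In particular, $\Kdim H\le n$.
\end{corollary}

\section{An overring of the spherical subalgebra}\label{sover}

Put $X=V/\Gamma$, with quotient map $\pi$. This is a conical symplectic singularity whose form has weight $2$. The algebras $A_c$ are filtered quantizations of $\C[X]$. For $c=0$ we have $A_0=\WW^\Gamma$, where $\WW$ is the Weyl algebra of $V$.

We recall the facts that we need; see \cite[\S\S2--3]{L4} and \cite[\S4]{LMM}. Filtered quantizations of a variety are sheaves in the topology of $\C^\times$-stable open sets, with complete separated filtrations.
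\begin{itemize}
\item[(F1)] There is a $\C^\times$-equivariant projective $\Q$-factorial terminalization $\rho:\tX\to X$. The variety $\tX$ is Cohen--Macaulay with symplectic singularities, and its singular locus has codimension at least $4$.
\item[(F2)] The space $H^2(\tX^{\reg},\C)$ is spanned by Chern classes of line bundles on $\tX^{\reg}$. By $\Q$-factoriality, line bundles on $\tX$ suffice.
\item[(F3)] Let $Y$ be a smooth symplectic variety with a $\C^\times$-action of weight $2$ on the form, and with $H^1(Y,\mathcal O)=H^2(Y,\mathcal O)=0$. Its filtered quantizations are classified by their periods in $H^2(Y,\C)$. Periods commute with restriction to open sets. See \cite{BK} and \cite[\S2.3]{L2}.
\item[(F4)] Every filtered quantization of $\C[X]$ is the algebra of global sections of a filtered quantization of $\tX^{\reg}$ \cite[Theorem 3.4]{L4}.
\end{itemize}

The construction below imitates the restriction of twisted differential operators on a flag variety to the big cell.

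\begin{proposition}\label{over}
There are a nonempty $\C^\times$-stable affine open set $U\subset\tX$ and a nonnegatively filtered algebra $B$ with $\gr B=\C[U]$, such that:
\begin{enumerate}
\item $B$ contains $A_c$ and $A_0$ as filtered subalgebras. Both inclusions induce $\rho^*:\C[X]\to\C[U]$.
\item For some nonzero homogeneous $f\in\C[X]$ of positive degree, $B$ embeds into the microlocalization of $A_0$ at $f$. This embedding is filtered, is the identity on $A_0$, and induces the restriction map $\C[U]\to\C[X]_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an ample $\C^\times$-linearized line bundle $\mathcal L$ on $\tX$ whose section ring is generated over $\C[X]$ by $\Gamma(\tX,\mathcal L)$. This last space is a finitely generated graded $\C[X]$-module. So it has a nonzero homogeneous element $\sigma$ of least degree. The set $U=\{\sigma\ne0\}$ is affine. Its coordinate ring is generated over $\C[X]$ by the ratios $\sigma'/\sigma$, and hence is nonnegatively graded.

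The $\C^\times$-action contracts $U$ onto the closed subvariety $U_0=\Spec\C[U]_0$, so $H^2(U,\C)=H^2(U_0,\C)$. Choose finitely many line bundles as in (F2). After inverting an element of $\C[U]_0$, we may assume that they are trivial on $U_0$. Then the restriction map $H^2(\tX^{\reg},\C)\to H^2(U^{\reg},\C)$ is zero. Also, $H^i(U^{\reg},\mathcal O)=0$ for $i=1,2$, by (F1) and depth.

By (F4), there are quantizations $\DD_c$ and $\DD_0$ of $\tX^{\reg}$ with global sections $A_c$ and $A_0$. By (F3), their restrictions to $U^{\reg}$ are isomorphic. Put $B=\Gamma(U^{\reg},\DD_0)$. The vanishing of $H^1$ gives $\gr B=\C[U]$. The filtration is separated and $\C[U]$ has no negative part, so $F_{-1}B=0$. Restriction of sections gives (1).

Choose $f$ such that $\rho$ is an isomorphism over $X_f$ and $\rho^{-1}(X_f)\subset U^{\reg}$. The algebra $\Gamma(\rho^{-1}(X_f),\DD_0)$ is complete, contains $A_0$, and has associated graded algebra $\C[X]_f$. It is therefore the microlocalization of $A_0$ at $f$ \cite{AVV}. Restriction of sections gives (2).
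\end{proof}

The next lemma is a form of semismallness, and its proof is standard.

\begin{lemma}\label{core}
We have $\dim\rho^{-1}(0)\le n$.
\end{lemma}

\begin{proof}
Let $Z$ be a component of $\rho^{-1}(0)$. By Kaledin \cite{Ka}, $\tX$ has finitely many symplectic leaves, and the form on each leaf extends to any resolution of its closure. Let $L$ be the leaf that contains the generic point of $Z$. The form of $L$ then gives a regular $2$-form on an equivariant projective resolution $Z'$ of $Z$. This form has weight $2$. But $\C^\times$ acts trivially on $H^0(Z',\Omega^2)\subset H^2(Z',\C)$. So the form is zero, and $Z\cap L$ is isotropic in $L$.
\end{proof}

\section{Krull dimension II: Lower bound}\label{slower}

\begin{theorem}\label{lower}
For $0\le k\le n$, there is a cyclic $A_c$-module $M$ with $\GK M=n+k$ and $\Kdim M\ge k$.
\end{theorem}

Keep $U$, $B$ and $f$ as in Proposition \ref{over}. Given a symplectic basis $x_1,\dots,x_n,y_1,\dots,y_n$ of $V$, viewed as coordinates, put $Y_j=\{x_1=\dots=x_j=0\}$.

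\begin{lemma}\label{generic}
For a general symplectic basis, $f|_{Y_n}\ne0$, and $\dim\rho^{-1}(\pi(Y_j))\le2n-j$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
The group $Sp(V)$ is transitive on $V\setminus0$, which gives the first claim. The variety $\tX\times_X(V\setminus0)$ has dimension $2n$. By Kleiman's theorem \cite{Kl}, the preimage in it of a general translate of $Y_j\setminus0$ has dimension at most $2n-j$. The fiber over $0$ is covered by Lemma \ref{core}.
\end{proof}

Fix such a basis, with $[x_i,y_j]=\delta_{ij}$ in $\WW$. Let $Q$ be the space of formal sums $\sum_{k\le k_0}a_k$, where $a_k\in S(V)_f$ is homogeneous of degree $k$. Give it the product
$$a*b=\sum_\beta\frac1{\beta!}\,\partial_x^\beta a\cdot\partial_y^\beta b .$$
Then $Q$ is a complete filtered algebra containing $\WW$, and $\gr Q=S(V)_f$. The universal property of microlocalization \cite{AVV} and Proposition \ref{over}(2) give a filtered embedding $B\subset Q$. It extends $A_0\subset\WW$, and is the natural map on symbols. From now on we regard $A_c\subset B$ as a subalgebra of $Q$.

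For $p=(p_1,\dots,p_j)\in\C^j$, where $0\le j\le n$, define
$$\res_p(a)=\sum_{\beta\in\mathbb Z_{\ge0}^j}\frac{p^\beta}{\beta!}\,(\partial_x^\beta a)|_{Y_j}.$$
This is a formal sum of homogeneous elements of $\C[Y_j]_f$. It is the Taylor expansion of the substitution $x_i=p_i$, $i\le j$. Let $Q_p$ be the kernel of $\res_p$.

\begin{lemma}\label{symbols}
Let $p\in\C^j$ and $a\in Q\setminus Q_p$.
\begin{enumerate}
\item $Q_p=\sum_{i\le j}Q*(x_i-p_i)$. In particular, $Q_p$ is a left ideal.
\item If $b*a\in Q_p$, then the symbol of $b$ vanishes on $Y_j$.
\item If $j<n$, then $a\notin Q_{(p,z)}$ for all but finitely many $z\in\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Right $*$-multiplication by $x_i-p_i$ is ordinary multiplication. So the sum in (1) lies in $Q_p$. The symbol of an element of $Q_p$ vanishes on $Y_j$. Whenever the symbol of an element of $Q$ vanishes on $Y_j$, we can lower the degree of that element by subtracting a member of the sum. By completeness, this proves (1).

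Applied to $a$, the same process must stop. So in (2) we may assume that the symbol of $a$ does not vanish on $Y_j$. The symbol of $b*a$ does vanish there, and $Y_j$ is irreducible. This proves (2).

For (3), write $\res_p(a)=\sum g_k$. The component of $\res_{(p,z)}(a)$ in any given degree is a polynomial in $z$. In degree $k-m$, the coefficient of $z^m$ is $(\partial_{x_{j+1}}^mg_k)|_{Y_{j+1}}/m!$. Some $g_k$ is nonzero, so one of these coefficients is nonzero.
\end{proof}

Put $M_p=A_c/(A_c\cap Q_p)$. This module is nonzero, since $1\notin Q_p$. By Lemma \ref{symbols}(1), there are natural surjections $M_p\to M_{(p,z)}$.

\begin{lemma}\label{growth}
If $p\in\C^j$, then every nonzero submodule of $M_p$ has Gelfand--Kirillov dimension $2n-j$.
\end{lemma}

\begin{proof}
By Lemma \ref{symbols}(2), the symbols of the annihilator of a nonzero element of $M_p$ vanish on $\pi(Y_j)$. So this element generates a module of dimension at least $2n-j$.

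For the reverse inequality, let $\mathfrak p=\sum_{i\le j}\WW(x_i-p_i)$. The $A_0$-module $\WW/\mathfrak p$ has a good filtration with associated graded module $\C[Y_j]$. Its submodule $A_0/(A_0\cap\mathfrak p)$ is therefore supported in $\pi(Y_j)$. In other words, the common zeros of $\gr(A_0\cap\mathfrak p)$ in $X$ lie in $\pi(Y_j)$. Since $A_0\cap\mathfrak p\subset B\cap Q_p$, the $\C[U]$-module $\gr\big(B/(B\cap Q_p)\big)$ is supported in $\rho^{-1}(\pi(Y_j))$.

By a theorem of McConnell and Stafford \cite{MS}, if $\gr B$ is affine and commutative, then a $B$-module with a good filtration has the same Gelfand--Kirillov dimension as its associated graded module. (The filtered pieces need not be finite dimensional.) So Lemma \ref{generic} gives $\GK_B B/(B\cap Q_p)\le2n-j$. Finally, $M_p$ is contained in this module and $A_c\subset B$, whence $\GK M_p\le2n-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
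We claim that every nonzero submodule $N\subset M_p$, with $p\in\C^j$, has $\Kdim N\ge n-j$. Together with Lemma \ref{growth}, this gives the theorem for $k=n-j$.

The claim is trivial for $j=n$. Let $j<n$, and assume it for $j+1$. We construct nonzero submodules $N=N_0\supset N_1\supset\cdots$ as follows. Given $N_i\ne0$, Lemma \ref{symbols}(3) provides $z\in\C$ for which $N_i\to M_{(p,z)}$ is nonzero. Let $N_{i+1}$ be the kernel. By Lemma \ref{growth}, the source has larger Gelfand--Kirillov dimension than the target, so $N_{i+1}\ne0$. Each factor $N_i/N_{i+1}$ is a nonzero submodule of some $M_{(p,z)}$, and so has Krull dimension at least $n-j-1$. Hence $\Kdim N\ge n-j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $L$ is a left ideal of $A_c$, then $\ee(HL)=L$. So $L\mapsto HL$ embeds the left ideals of $A_c$ into those of $H$, preserving inclusions. By Theorem \ref{lower} with $k=n$, and Corollary \ref{half},
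$$n\le\Kdim A_c\le\Kdim H_c\le n.\qedhere$$
\end{proof}

\begin{remark}\hfill
\begin{enumerate}
\item The inequality of Theorem \ref{upper} can be strict. For $\Gamma=1$ and $n\ge2$, Stafford \cite{St} found simple modules with $\delta=n-1$.
\item Corollary \ref{half} gives $\Kdim H/P\le\frac12\GK H/P$ for every prime ideal $P$. We have proved equality for $P=0$, and leave open whether it holds for all $P$.\hfill$\Diamond$
\end{enumerate}
\end{remark}

\end{document}
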